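# The Number of Local Exchanges Needed to Implement Arbitrary Linear Network Operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Graph filters (GFs) implement linear transformations through exchanges between neighboring nodes. On a sparse network with $N$ nodes, the standard GF architectures need order $N$ exchanges to implement an arbitrary transformation. We determine how many exchanges are needed when each node broadcasts one scalar per exchange and may store what it hears. We first introduce *two-sided* GFs, which are designed by solving a linear system. On every connected graph they implement all transformations in less than twice the optimal number of exchanges. We then characterize the optimum. Each partition of the nodes yields a lower bound by counting the coefficients that are visible from outside its parts. We prove that the best of these bounds is tight up to a factor $O(\Delta\log^5N)$, where $\Delta$ is the maximum degree. Approximate implementation is also addressed. For bounded degree, and up to logarithmic factors, the optimum is $\sqrt N$ on expanders and grids and equals the cut-set bound on planar graphs. On some networks it is $N^{3/4}$, although the diameter, cut-set and global counting bounds are all about $\sqrt N$.

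***Index terms*** — Graph signal processing, graph filter design, distributed linear transformation, finite-time computation, network coding, brambles.

## I. Introduction

Many tasks performed by a network amount to applying a matrix $\mathbf B$ to a signal $\mathbf x$ whose entries are stored at different nodes. Averaging, denoising, linear estimation and analog network coding are examples. Without a fusion center, the product must be formed through exchanges between neighbors, and the number of exchanges sets the delay. Graph filters (GFs) are the main tool that graph signal processing [2], [3] offers for this purpose. This paper addresses the limit that the network itself imposes: *how many exchanges does a given graph need in order to implement an arbitrary $\mathbf B$?*

Segarra, Marques and Ribeiro [1] posed the design of GFs for general linear transformations and introduced node-variant GFs. These implement every $\mathbf B$ in $N-1$ exchanges if the shift has distinct eigenvalues and nowhere-zero eigenvectors. A related observability approach appears in [4]. Edge-variant GFs were proposed in [5] to reduce the number of exchanges. Kar, Püschel and Moura [6] showed that almost every matrix is a product of $N$ shifts when the graph has a Hamiltonian cycle. They asked for efficient designs, for weaker connectivity assumptions, and for conditions under which fewer iterations suffice. All of these GFs have a bounded number of coefficients per link and exchange, so on bounded-degree graphs they need $\Omega(N)$ exchanges.

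Nodes that reuse stored messages are not subject to this count, and two faster schemes are known for special networks. The classical row-and-column algorithm takes $O(\sqrt N)$ steps on a square mesh [7]. For fully connected systems with $p$ ports per processor, Wang and Raviv [8] gave a two-phase scheme and a matching counting bound of order $\sqrt N/p$. We are not aware of a characterization, or of an order-optimal design, for general topologies.

We provide both. Let $T^\star$ be the least number of exchanges with which every $\mathbf B$ can be implemented, over all linear protocols. Let $b(U)$ be the number of links leaving a set of nodes $U$, and define

$$
\tau:=\min\Big\{t\ge0:\ \sum_{U\in\mathcal P}\big(|U|+t\,b(U)\big)^2\ge N^2\ \text{ for every partition }\mathcal P\text{ of the nodes}\Big\}. \tag{1}
$$

The main result is that, for every connected undirected graph of maximum degree $\Delta$,

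$$
\tau\le T^\star\le C\,\Delta\,\tau\log^5N ,
$$

where $C$ is an absolute constant.

The upper bound is attained by pairwise intersecting subtrees of the network, that is, by a *bramble* of low congestion. Brambles of order about the square root of the treewidth were constructed in [9], [10]. A guarantee in terms of treewidth loses a polynomial factor already on grids, whereas we need the right order on each graph. Our construction combines Räcke's hierarchical decomposition [11], [12] with percolation on a tree, analyzed by the second-moment method of Lyons [13]; see also the rounding scheme in [14]. Short paths come from [15], and the schedule uses the random delays of [16].

The contributions are organized as follows. Section II defines the model and two-sided GFs. Section III shows that a random two-sided GF is optimal within a factor of two on every graph, and gives a corresponding guarantee for least-squares designs. Section IV proves the main result, together with a lower bound for approximate implementation. Section V evaluates $T^\star$ for several classes of networks, and Section VI concludes.

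**Notation:** $\log$ is the base-two logarithm, and $\tilde O$, $\tilde\Theta$ hide powers of $\log N$. The Frobenius and spectral norms are $\|\cdot\|_F$ and $\|\cdot\|_2$. Distances $\operatorname{dist}(\cdot,\cdot)$ are Euclidean (Frobenius for matrices). A Gaussian vector or matrix has independent standard normal entries. The letters $c,C$ denote positive constants that may change from one statement to another.

## II. Graph Signals and Filters

Let $\mathcal G=(\mathcal N,\mathcal E)$ be a connected undirected graph with $N\ge2$ nodes and maximum degree $\Delta$. A graph signal is a vector $\mathbf x\in\mathbb R^N$ whose entry $x_i$ is held by node $i$. A *shift* is any matrix $\mathbf S\in\mathbb R^{N\times N}$ with $S_{ij}=0$ whenever $i\ne j$ and $\{i,j\}\notin\mathcal E$. In one *exchange*, every node broadcasts one real number to its neighbors. As in [1], coefficients are designed offline and arithmetic is exact.

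### A. GFs and distributed implementation

A general GF with $T\ge1$ exchanges is specified by a family of shifts $\theta=(\mathbf S_{t,s})_{0\le s<t\le T}$ and computes

$$
\mathbf z^{(0)}=\mathbf x,\qquad \mathbf z^{(t)}=\sum_{s=0}^{t-1}\mathbf S_{t,s}\,\mathbf z^{(s)}\quad(1\le t\le T),\qquad \mathbf y=\mathbf z^{(T)}=:\mathbf H(\theta)\,\mathbf x. \tag{2}
$$

Node $i$ broadcasts $z_i^{(t-1)}$ in exchange $t$. It then knows its own and its neighbors' entries of $\mathbf z^{(0)},\dots,\mathbf z^{(t-1)}$, and (2) allows any linear combination of these. Hence (2) describes *every* linear protocol with $T$ exchanges, including the GFs of [1], [5], [6].

Let $\mathcal H_T$ be the set of matrices $\mathbf H(\theta)$. By idling we have $\mathcal H_T\subseteq\mathcal H_{T+1}$, and by running two protocols in turn we have $\mathcal H_T+\mathcal H_{T'}\subseteq\mathcal H_{T+T'}$. Define

$$
T^\star:=\min\{T:\mathcal H_T=\mathbb R^{N\times N}\},\qquad T^\circ:=\min\{T:\mathcal H_T\text{ has positive Lebesgue measure}\}.
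$$

Flooding the inputs one at a time shows that $T^\circ\le T^\star\le N(N-1)$.

**Remark 1.** Differentiable nonlinear processing does not help. Suppose that all messages and outputs are differentiable functions of locally available values, and that the output is $\mathbf B\mathbf x$ for all $\mathbf x$. Differentiating at $\mathbf x=\mathbf 0$ gives a linear protocol for $\mathbf B$ with the same number of exchanges.

### B. Two-sided GFs

Fitting $\mathbf H(\theta)$ to a target is a nonconvex problem. We therefore introduce a family that is linear in its design variables. Given $\theta$, set

$$
\mathbf P_0=\mathbf I,\quad \mathbf P_t=\sum_{s<t}\mathbf S_{t,s}\mathbf P_s,\qquad\qquad \mathbf Q_T=\mathbf I,\quad \mathbf Q_t=\sum_{r>t}\mathbf Q_r\mathbf S_{r,t}.
$$

For a second family of shifts $\Phi=(\mathbf\Phi_{t,s})$, the *two-sided GF* is

$$
\mathbf H_{\rm ts}(\theta,\Phi):=\sum_{0\le s<t\le T}\mathbf Q_t\,\mathbf\Phi_{t,s}\,\mathbf P_s. \tag{3}
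$$

For intuition, take $\mathbf S_{t,t-1}=\mathbf S$, let all other shifts in $\theta$ be zero, and let the $\mathbf\Phi_{t,s}$ be diagonal. Then (3) reads $\sum\mathbf S^{T-t}\mathbf\Phi_{t,s}\mathbf S^s$. The terms with $t=T$ and those with $s=0$ are the two types of node-variant GF in [1]. The mixed terms supply order $T^2$ coefficients per node instead of order $T$.

**Lemma 1.** *The matrix $\mathbf H_{\rm ts}(\theta,\Phi)$ is the derivative of $\mathbf H$ at $\theta$ in the direction $\Phi$, and it belongs to $\mathcal H_{2T-1}$.*

*Proof.* Differentiating (2) gives

$$
\dot{\mathbf z}^{(t)}=\mathbf w^{(t)}+\sum_{s=1}^{t-1}\mathbf S_{t,s}\dot{\mathbf z}^{(s)},\qquad \mathbf w^{(t)}:=\sum_{s=0}^{t-1}\mathbf\Phi_{t,s}\mathbf z^{(s)}. \tag{4}
$$

Multiply by $\mathbf Q_t$ and sum over $t$. The terms in $\dot{\mathbf z}^{(s)}$ with $s<T$ cancel, leaving $\dot{\mathbf z}^{(T)}=\sum_t\mathbf Q_t\mathbf w^{(t)}=\mathbf H_{\rm ts}(\theta,\Phi)\mathbf x$.

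After the $T$ exchanges of (2), each node knows its entries of all the $\mathbf w^{(t)}$. Recursion (4) takes $T-1$ more exchanges, in which $\dot{\mathbf z}^{(1)},\dots,\dot{\mathbf z}^{(T-1)}$ are broadcast. ∎

## III. Optimal Design of Two-Sided GFs

The goal is to draw $\theta$ at random, once, and to fit only $\Phi$ to the target $\mathbf B$. The results of this section place no restriction on the degree. Their proofs also apply unchanged to strongly connected directed graphs.

### A. Conditions for perfect implementation

**Theorem 1.** *If $T\ge T^\circ$, then for almost every $\theta$ the linear map $\Phi\mapsto\mathbf H_{\rm ts}(\theta,\Phi)$ is onto $\mathbb R^{N\times N}$. If $T<T^\circ$, it is onto for no $\theta$. Consequently,*

$$
T^\circ\le T^\star\le 2T^\circ-1 .
$$

*Proof.* By Lemma 1, this map is the Jacobian of the polynomial map $\mathbf H$. If it is onto at some $\theta$, then $\mathcal H_T$ contains an open set, so $T\ge T^\circ$. If it is onto at no $\theta$, then $\mathcal H_T$ has measure zero by Sard's theorem, so $T<T^\circ$.

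Thus, for $T\ge T^\circ$, some $N^2\times N^2$ minor of the Jacobian is a nonzero polynomial in $\theta$. It vanishes only on a null set. Taking $T=T^\circ$ and applying Lemma 1 gives the last inequality. ∎

**Corollary 1.** *A randomized polynomial-time algorithm finds, with probability at least $1-N^{-3}$, the number $T^\circ$ and a family $\theta$ for which every $\mathbf B$ is implemented in $2T^\circ-1<2T^\star$ exchanges. The coefficients $\Phi$ solve the linear system $\mathbf H_{\rm ts}(\theta,\Phi)=\mathbf B$.*

*Proof.* For $T=1,\dots,N(N-1)$, draw the free entries of $\theta$ uniformly from $\{1,\dots,N^7\}$, and stop when the Jacobian has rank $N^2$. Its entries are integers of polynomial length. The test cannot succeed for $T<T^\circ$. At $T=T^\circ$, a nonzero minor has degree at most $N^4$, so it vanishes with probability at most $N^{-3}$ [18]. ∎

A factor of two between generic and worst-case complexity is familiar from the theory of tensor rank [17]. The advantage of obtaining it from the derivative is that the design becomes linear.

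### B. Approximate implementation

With fewer exchanges, one minimizes the mean squared error (MSE), which equals $\|\mathbf B-\mathbf H\|_F^2$ for white inputs. To compare linear designs with the global optimum, we need to know that a polynomial family of small dimension cannot approximate a random target.

**Lemma 2.** *For each $\epsilon\in(0,1)$ there is $c_\epsilon>0$ with the following property. Let $M\le N^2$, and let $f:\mathbb R^n\to\mathbb R^M$ be a polynomial map of degree at most $N^2+1$. Suppose that its Jacobian has rank at most $p$ everywhere, where $1\le p\le c_\epsilon M/\log N$. Then, for Gaussian $\mathbf g\in\mathbb R^M$,*

$$
\Pr\big[\operatorname{dist}(\mathbf g,f(\mathbb R^n))^2\le(1-\epsilon)M\big]\le2e^{-c_\epsilon M}.
$$

*Proof.* We first reduce the number of variables. Let $p'\le p$ be the maximal rank of the Jacobian. Choose a point and $p'$ variables that attain it, and freeze the other variables. This gives a polynomial map $\tilde f:\mathbb C^{p'}\to\mathbb C^M$.

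The Zariski closures of $\tilde f(\mathbb C^{p'})$ and $f(\mathbb C^n)$ are nested, irreducible and of dimension $p'$, so they coincide. The image of a complex polynomial map is dense in its Zariski closure in the Euclidean topology [21]. Hence $f(\mathbb R^n)$ lies in the closure of the image of $F:=\operatorname{Re}\tilde f$. We regard $F$ as a polynomial map of $2p$ real variables, and it suffices to treat its image.

By the Warren bound [19], [20], any $m\ge q$ polynomials of degree at most $d$ in $q$ real variables take at most $(8edm/q)^q$ sign patterns in $\{-,0,+\}^m$. Let $\eta=\epsilon/8$. Apply the bound to the $O(N^3/\epsilon)$ polynomials $F_k-j\eta$, where $1\le k\le M$ and $j$ is an integer with $|j|\le\lceil3\sqrt M/\eta\rceil$. Two image points of norm at most $3\sqrt M$ with the same pattern are within distance $\eta\sqrt M$. So all such points lie within $\eta\sqrt M$ of a fixed set $\mathcal K$ of at most $(N/\epsilon)^{Cp}$ points.

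Suppose that $\|\mathbf g\|\le2\sqrt M$ and that the event in the lemma occurs. Then $\mathbf g$ is within $(\sqrt{1-\epsilon}+2\eta)\sqrt M\le(1-\epsilon/4)\sqrt M$ of a point of $\mathcal K$.

For scalar Gaussian $g$, any real $k$ and $\lambda>0$, we have $\mathbb E\,e^{-\lambda(g-k)^2}\le(1+2\lambda)^{-1/2}$. Therefore, for any fixed $\mathbf k$ and $a\in(0,1)$,

$$
\Pr\big[\|\mathbf g-\mathbf k\|^2\le aM\big]\le(ae^{1-a})^{M/2}\le e^{-(1-a)^2M/4}.
$$

Also $\Pr[\|\mathbf g\|>2\sqrt M]\le e^{-M/2}$. The total probability is thus at most $(N/\epsilon)^{Cp}e^{-\epsilon^2M/64}+e^{-M/2}$, which gives the claim for small enough $c_\epsilon$. ∎

**Theorem 2.** *Fix $\epsilon\in(0,1)$ and $T\le N^2$, and let $K=\lceil C_\epsilon\log^2N\rceil$ for a sufficiently large $C_\epsilon$. For almost every $\theta_1,\dots,\theta_K$, and Gaussian $\mathbf B$,*

$$
\mathbb E\min_{\Phi_1,\dots,\Phi_K}\Big\|\mathbf B-\sum_{k=1}^K\mathbf H_{\rm ts}(\theta_k,\Phi_k)\Big\|_F^2\ \le\ (1+\epsilon)\ \mathbb E\inf_{\mathbf H\in\mathcal H_T}\|\mathbf B-\mathbf H\|_F^2 . \tag{5}
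$$

*Proof.* Let $\mathcal L_k$ be the sum of the ranges of the first $k$ two-sided GFs, with $\mathcal L_0=\{\mathbf 0\}$. Let $M_k$ be its codimension and $\Pi_k$ the orthogonal projection onto $\mathcal L_k^\perp$. The left side of (5) equals $M_K$, and we may assume $M_K\ge1$.

Let $p_k$ be the maximal Jacobian rank of $\Pi_k\circ\mathbf H$. This rank is attained at almost every $\theta_{k+1}$, so $M_{k+1}=M_k-p_k$.

Fix a small $\gamma=\gamma(\epsilon)>0$. If $p_k>\gamma M_k/\log N$ for all $k<K$, then $M_K\le N^2(1-\gamma/\log N)^K<1$, a contradiction. Hence $p_k\le\gamma M_k/\log N$ for some $k<K$. For this $k$ we use

$$
\operatorname{dist}(\mathbf B,\mathcal H_T)\ge\operatorname{dist}(\Pi_k\mathbf B,\Pi_k\mathcal H_T).
$$

If $p_k=0$, then $\Pi_k\mathcal H_T$ is a single point, and the expected squared distance is at least $M_k$. Otherwise $M_k\ge1/\gamma$. For small $\gamma$, Lemma 2 with $\epsilon/4$ then bounds the expected squared distance below by $(1-\epsilon/4)^2M_k\ge M_k/(1+\epsilon)$. Since $M_k\ge M_K$, (5) follows. ∎

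The left side of (5) is an ordinary least-squares design that uses $K(2T-1)$ exchanges. Thus, for random targets, a polylogarithmic factor in delay removes the need for nonconvex optimization.

## IV. Optimal Number of Exchanges

Theorem 1 locates $T^\star$ by a rank test, but does not say which features of the graph determine it. The answer is the parameter $\tau$ in (1).

**Theorem 3.** *There is an absolute constant $C$ such that every connected undirected graph satisfies*

$$
\tau\le T^\circ\le T^\star\le C\,\Delta\,\tau\log^5N .
$$

Section IV-A proves the lower bound and Section IV-B the upper bound.

### A. Necessary conditions

For a partition $\mathcal P$ of $\mathcal N$, call an entry $H_{vu}$ *external* if $u$ and $v$ lie in different parts. Set

$$
M_{\mathcal P}:=N^2-\sum_{U\in\mathcal P}|U|^2,\qquad p_{\mathcal P}(t):=\sum_{U\in\mathcal P}\big(2t\,|U|\,b(U)+t^2b(U)^2\big).
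$$

There are $M_{\mathcal P}$ external entries, and the condition in (1) reads $p_{\mathcal P}(t)\ge M_{\mathcal P}$.

**Lemma 3.** *There is a polynomial map of degree at most $T+1$ in $p_{\mathcal P}(T)$ variables whose image contains the vector of external entries of every $\mathbf H\in\mathcal H_T$.*

*Proof.* For a part $U$, let $I_U$ be the nodes outside $U$ with a neighbor in $U$, and let $O_U$ be the nodes in $U$ with a neighbor outside. Each set has at most $b(U)$ elements.

By induction on $t$, each $z_v^{(t)}$ with $v\in U$ is a linear combination of the inputs $x_u$, $u\in U$, and the messages $z_w^{(s)}$, $w\in I_U$, $s<t$. Record the coefficients of these combinations for the outputs $y_v$, $v\in U$, and for the messages $z_v^{(t)}$, $v\in O_U$, $t<T$. This takes at most $(|U|+Tb(U))^2$ numbers. Discard the $|U|^2$ coefficients that multiply an input in the expression for an output. Over all parts, at most $p_{\mathcal P}(T)$ numbers remain.

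Every $w\in I_U$ belongs to $O_{U'}$ for its own part $U'$, so we can substitute recursively in $t$. Each recorded $z_v^{(t)}$ becomes a linear form in $\mathbf x$ whose coefficients are fixed polynomials of degree at most $t+1$ in the remaining numbers. The same holds for the outputs, with degree at most $T+1$, apart from the discarded terms. Those terms do not affect external entries. ∎

**Proposition 1.** *$T^\circ\ge\tau$.*

*Proof.* If $T<\tau$, some partition has $p_{\mathcal P}(T)<M_{\mathcal P}$. By Lemma 3, the external entries are confined to a null subset of $\mathbb R^{M_{\mathcal P}}$. Hence $\mathcal H_T$ is a null set. ∎

To interpret $\tau$, define

$$
\phi:=\min_{0<|U|\le N/2}\frac{b(U)}{|U|},\qquad \kappa:=\min_{\mathcal P}\sum_{U\in\mathcal P}b(U)^2 ,
$$

where the second minimum is over partitions whose parts all have at most $N/2$ nodes. The number $\phi$ is the edge expansion, and $1/\phi$ is the usual cut-set bound. The number $\kappa$ measures how much computation the network can expose across boundaries.

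**Lemma 4.** *It holds that*

$$
\max\Big\{\frac1{3\phi},\ \frac N{4\sqrt\kappa}\Big\}\le\tau\le\max\Big\{\frac1\phi,\ \frac N{\sqrt\kappa}\Big\}. \tag{6}
$$

*In particular, $\Delta\tau\ge1/3$.*

*Proof.* Let $u=|U|\le N/2$ and $\beta=\tau b(U)$. For the partition $\{U,\mathcal N\setminus U\}$, (1) gives $2\beta N+2\beta^2\ge2u(N-u)\ge uN$. If $\beta\le u/3$, the left side is at most $7uN/9$. Hence $\beta>u/3$, which proves $\tau\ge1/(3\phi)$. The last claim follows because $\phi\le\Delta$.

For a partition attaining $\kappa$, (1) and the triangle inequality give

$$
N\le\Big(\sum_U|U|^2\Big)^{1/2}+\tau\sqrt\kappa\le\frac N{\sqrt2}+\tau\sqrt\kappa .
$$

Therefore $\tau\sqrt\kappa\ge N/4$.

Finally, let $t$ be the right side of (6). If all parts have at most $N/2$ nodes, the sum in (1) is at least $t^2\kappa\ge N^2$. If a part $U$ is larger, then $b(U)\ge\phi(N-|U|)$, so $|U|+t\,b(U)\ge N$. ∎

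### B. Perfect implementation

We will give each node $i$ a tree that is used both to distribute $x_i$ and to collect $y_i$. If the trees of $i$ and $j$ meet, then $B_{ji}x_i$ can be formed at a common node. On a square grid one can use the row and column through $i$. In general, the difficulty is to make all pairs of trees meet without overloading any node.

We use three known results. A *demand* assigns nonnegative amounts to pairs of nodes. It is routed with *congestion* $\lambda$ if these amounts are sent fractionally along paths, with total flow at most $\lambda$ on each link.

**(F1)** [11], [12]. There is an auxiliary tree whose leaves are the nodes of $\mathcal G$ and which has the following property. Each of its edges splits the leaves into two sets $U$ and $\mathcal N\setminus U$. If a demand sends at most $\lambda\,b(U)$ across every such split, then it can be routed in $\mathcal G$ with congestion $\alpha\lambda$, where $\alpha=O(\log^2N\log\log N)$.

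**(F2)** [15]. A demand that can be routed with congestion $\lambda$ can be routed with congestion $2\lambda$ along paths of $O(\Delta\phi^{-1}\log N)$ links.

**(F3)** [22]. If $X$ is a sum of independent indicator variables and $R\ge6\,\mathbb EX$, then $\Pr[X\ge R]\le2^{-R}$.

Since $T^\star\le N^2$ and $\Delta\tau\ge1/3$, we may assume that $N$ exceeds an absolute constant.

Suppress the vertices of degree two in the auxiliary tree. Root it at a centroid, that is, a vertex whose removal leaves components with at most $N/2$ leaves each. Identify each tree vertex with the set of leaves below it, called a *cluster*. There are fewer than $2N$ clusters, and all but the root have at most $N/2$ nodes. Order $\mathcal N$ by a depth-first traversal, so that every cluster is an interval.

**Lemma 5.** *There is a probability distribution $\mu$ on $\mathcal N$ such that $\mu(U)\le b(U)^2/\kappa$ for every non-root cluster $U$.*

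*Proof.* Give capacity $b(U)^2$ to the tree edge above $U$. A minimal edge set separating the root from all leaves corresponds to a partition of $\mathcal N$ into non-root clusters, so its capacity is at least $\kappa$. By the max-flow min-cut theorem, there is a flow of value $\kappa$ from the root to the leaves. Let $\mu(v)$ be the flow entering leaf $v$, divided by $\kappa$. ∎

The next step takes a square root. A cluster is visited with probability about $\sqrt{\mu(U)}$, which its $b(U)$ links can support. It is then visited by two independent samples with probability about $\mu(U)$, which suffices for the samples to meet.

**Lemma 6.** *Let $h=1+\ln N$. There is a random set $Z\subseteq\mathcal N$ such that:*

*a) $\Pr[Z\cap U\neq\emptyset]\le\sqrt{h/\kappa}\;b(U)$ for every non-root cluster $U$;*

*b) two independent copies of $Z$ intersect with probability at least $1/2$.*

*Proof.* Delete the clusters with $\mu(U)=0$, and put $\pi(U):=\min\{1,h\mu(U)\}$. Keep the edge from a parent $U'$ to its child $U$ with probability $\sqrt{\pi(U)/\pi(U')}$, independently for all edges. Let $Z$ be the set of leaves joined to the root by kept edges. A cluster $U$ is joined to the root with probability $\sqrt{\pi(U)}$, so Lemma 5 gives a).

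Let $Z'$ be an independent copy, and let $u\wedge v$ be the smallest cluster containing $u$ and $v$. An edge is kept in both copies with probability $\pi(U)/\pi(U')$. Hence

$$
\Pr[u,v\in Z\cap Z']=\frac{\pi(u)\pi(v)}{\pi(u\wedge v)},
$$

also when $u=v$. The variable $X:=\sum_{v\in Z\cap Z'}\mu(v)/\pi(v)$ therefore satisfies $\mathbb EX=1$ and

$$
\mathbb EX^2=\sum_{u,v}\frac{\mu(u)\mu(v)}{\pi(u\wedge v)}\le1+\frac1h\sum_u\mu(u)\sum_v\frac{\mu(v)}{\mu(u\wedge v)} .
$$

Fix $u$, and let $\mathcal N=U_0\supset U_1\supset\dots\supset U_\ell=\{u\}$ be its ancestors. Using $1-a\le\ln(1/a)$,

$$
\sum_v\frac{\mu(v)}{\mu(u\wedge v)}=1+\sum_{k=1}^{\ell}\Big(1-\frac{\mu(U_k)}{\mu(U_{k-1})}\Big)\le1+\ln\frac1{\mu(u)} .
$$

The entropy of $\mu$ is at most $\ln N$, so $\mathbb EX^2\le2$. By the Cauchy–Schwarz inequality, $\Pr[X>0]\ge(\mathbb EX)^2/\mathbb EX^2\ge1/2$. ∎

**Lemma 7.** *There are pairwise intersecting sets $Z_i\ni i$, for $i\in\mathcal N$, such that each non-root cluster $U$ meets $O(\tau\,b(U)\log^{3/2}N)$ of them.*

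*Proof.* Let $m=\lceil3\log N\rceil$. Let $Z_i$ be the union of $\{i\}$ and $m$ copies of $Z$, with all $Nm$ copies independent. Pairing the copies of $i$ with those of $j$ shows that $Z_i\cap Z_j=\emptyset$ with probability at most $2^{-m}\le N^{-3}$.

By Lemma 6 and (6), the expected number of copies meeting $U$ is at most

$$
Nm\sqrt{h/\kappa}\;b(U)\le4m\sqrt h\,\tau\,b(U).
$$

By (6) we also have $\tau b(U)\ge|U|/3\ge1/3$. So (F3) shows that more than $24m\sqrt h\,\tau\,b(U)$ copies meet $U$ with probability at most $2^{-8m}$. A union bound over pairs and clusters yields an outcome in which none of these failures occurs. The singletons $\{i\}$ account for at most $|U|\le3\tau b(U)$ further sets meeting $U$. ∎

**Proposition 2.** *There are subtrees $\mathcal T_i$ of $\mathcal G$, one rooted at each node $i$, such that any two share a node, each has depth $O(\Delta\tau\log^2N)$, and each node lies in $O(\Delta\tau\alpha\log^{5/2}N)$ of them.*

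*Proof.* List $Z_i$ in the depth-first order as $v_0,v_1,\dots,v_n$. For $1\le a\le n$, let $2^\nu$ be the largest power of two dividing $a$, and create a unit demand between $v_a$ and $v_{a-2^\nu}$. Every $v_a$ is linked to $v_0$ by a chain of at most $\lceil\log N\rceil$ such demands.

For fixed $\nu$, the index intervals $[a-2^\nu,a]$ are disjoint. A cluster $U$ is an interval, so at most two demands with this $\nu$ have exactly one end in $U$. None does if $Z_i$ misses $U$. By Lemma 7, the demands of all the $Z_i$ together send at most $\lambda\,b(U)$ across each split, where $\lambda=C\tau\log^{5/2}N$.

By (F1), (F2) and (6), these demands can be routed with congestion $2\alpha\lambda$ on paths of length $O(\Delta\tau\log N)$. For each unit demand, independently choose one of its paths with probability equal to its flow.

The expected number of chosen paths through a given node is at most $2\Delta\alpha\lambda$. Since $\Delta\tau\ge1/3$, we have $12\Delta\alpha\lambda\ge2\log N$. By (F3) and a union bound, there is a choice in which every node lies on at most $12\Delta\alpha\lambda$ paths.

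The node $i$ and the paths chosen for $Z_i$ form a connected subgraph that contains $Z_i$ and has diameter $O(\Delta\tau\log^2N)$. Let $\mathcal T_i$ be a breadth-first tree of this subgraph rooted at $i$. The trees intersect pairwise because the sets $Z_i$ do. ∎

**Proposition 3.** *Suppose that every node $i$ is the root of a subtree $\mathcal T_i$ of depth at most $d$, that any two of these trees share a node, and that each node lies in at most $r$ of them. Then $T^\star=O(r+(d+1)\log N)$.*

*Proof.* We may assume $r,d\le N$. Let $J=\lceil r/\log N\rceil$ and $R=\lceil6\log N\rceil$. Give each tree an independent uniform offset $o_i\in\{1,\dots,J\}$. For $v\in\mathcal T_i$, assign the pair $(i,v)$ to the *frame* $o_i+\operatorname{depth}_{\mathcal T_i}(v)$.

For a fixed node and frame, the expected number of assigned pairs is at most $r/J\le\log N$. There are at most $2N^2$ combinations of node and frame. By (F3), some choice of offsets assigns at most $R$ pairs to each. Fix such a choice, and let every frame last $R$ exchanges.

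In the first pass, run the frames in increasing order. In the frame of $(i,v)$, node $v$ broadcasts $x_i$. Unless $v=i$, it received this value from its parent in the preceding frame. At the end, every node of $\mathcal T_i$ knows $x_i$.

For every ordered pair $(j,i)$, fix a node $w(j,i)\in\mathcal T_j\cap\mathcal T_i$. Each $v\in\mathcal T_j$ can now compute

$$
\sigma_{j,v}:=\sum_{i:\;w(j,i)=v}B_{ji}\,x_i .
$$

In the second pass, run the frames in decreasing order. In the frame of $(j,v)$, node $v$ broadcasts $\sigma_{j,v}$ plus the values that its children in $\mathcal T_j$ sent for that tree. The root $j$ obtains $\sum_v\sigma_{j,v}=[\mathbf B\mathbf x]_j$. The two passes take $2R(J+d)$ exchanges. ∎

*Proof of Theorem 3.* The lower bound is Proposition 1. Propositions 2 and 3, together with $\Delta\tau\ge1/3$, give

$$
T^\star=O\big(\Delta\tau\alpha\log^{5/2}N+\Delta\tau\log^3N\big)=O(\Delta\tau\log^5N). \qquad\blacksquare
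$$

The protocol of Proposition 3 only forwards inputs and adds the products $B_{ji}x_i$, and its schedule does not depend on $\mathbf B$. On bounded-degree graphs, therefore, no linear network code improves on this elementary scheme by more than a polylogarithmic factor for generic $\mathbf B$.

### C. Approximate implementation

One may hope that tolerating an error saves many exchanges. For the worst-case error $\|\mathbf B-\mathbf H\|_2$, it does not. Recall that a Gaussian matrix has $\|\mathbf B\|_2=(2+o(1))\sqrt N$ with high probability.

**Proposition 4.** *There is an absolute constant $c>0$ such that, if $1\le T\le c\,\tau/\log N$ and $\mathbf B$ is Gaussian, then with probability at least $1-2e^{-cN}$ every $\mathbf H\in\mathcal H_T$ satisfies $\|\mathbf B-\mathbf H\|_2\ge\sqrt N/2$.*

*Proof.* By the minimality in (1), some partition with at least two parts has $p_{\mathcal P}(\tau)=M_{\mathcal P}$. Then $p_{\mathcal P}(T)\le(T/\tau)M_{\mathcal P}\le cM_{\mathcal P}/\log N$. If its largest part has $N-u$ nodes, then $M_{\mathcal P}\ge N^2-N(N-u)=Nu\ge N$.

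Apply Lemmas 3 and 2 with $\epsilon=1/2$. With the stated probability, the squares of the external entries of $\mathbf B-\mathbf H$ sum to at least $Nu/2$ for every $\mathbf H\in\mathcal H_T$. All external entries lie in a union of $u$ rows and $u$ columns, each of norm at most $\|\mathbf B-\mathbf H\|_2$. Hence $2u\|\mathbf B-\mathbf H\|_2^2\ge Nu/2$. ∎

## V. Implementation on Particular Networks

In this section $\Delta$ is bounded. Theorem 3 and (6) then give

$$
T^\star=\tilde\Theta\Big(\frac1\phi+\frac N{\sqrt\kappa}\Big). \tag{7}
$$

### A. Expanders and grids

**Corollary 2.** *Every connected bounded-degree graph satisfies $T^\star=\Omega(\sqrt N+1/\phi)$ and $T^\star=\tilde O(\sqrt{N/\phi})$. If $b(U)\ge c\sqrt{|U|}$ whenever $|U|\le N/2$, then $T^\star=\tilde\Theta(\sqrt N)$.*

*Proof.* The partition into singletons gives $\kappa\le\Delta^2N$, and the lower bound follows from (6). Every admissible partition has $\sum b(U)^2\ge\sum b(U)\ge\phi N$, and $1/\phi\le N$. So both terms in (7) are at most $\sqrt{N/\phi}$. Under the last hypothesis, $\kappa\ge c^2N$ and $1/\phi\le\sqrt N/c$. ∎

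The last hypothesis holds for expanders and for grids with equal sides in any fixed dimension at least two [23]. On these networks the optimum is essentially the square root of the $N-1$ exchanges used by node-variant GFs. Greater connectivity does not reduce it further.

### B. Planar networks

**Corollary 3.** *Every connected planar graph of bounded degree satisfies $T^\star=\tilde\Theta(1/\phi)$.*

*Proof.* We use the separator theorem of Gazit and Miller [24]. Consider a planar graph with nonnegative node weights, none above $2/3$ of the total. The theorem splits it into two sides, each of at most $2/3$ of the total weight, by cutting $O\big((\sum_v\deg(v)^2)^{1/2}\big)$ edges.

Take a partition attaining $\kappa$. Splitting a part into its connected components does not increase $\sum b(U)^2$, so we may assume that the parts are connected. Contract each part $U$ to a node of weight $|U|$, and subdivide each remaining edge by a node of weight zero. The resulting simple planar graph has sum of squared degrees at most $3\kappa$.

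Hence $\mathcal G$ has a cut of $O(\sqrt\kappa)$ links with at least $N/3$ nodes on each side. This gives $\phi=O(\sqrt\kappa/N)$, so the first term dominates in (7). ∎

On a planar network, then, an arbitrary dense transformation costs no more than a worst-case permutation of the data, up to logarithmic factors.

### C. Networks where cuts are not enough

The diameter, the cut-set bound and the global count $\Omega(\sqrt N)$ can all miss the answer by a polynomial factor.

**Corollary 4.** *Subdivide each edge of a cubic expander on $n$ nodes by $n$ new nodes, so that $N=\Theta(n^2)$. The resulting graph has diameter $O(\sqrt N\log N)$ and $1/\phi=O(\sqrt N)$, but $T^\star=\tilde\Theta(N^{3/4})$.*

*Proof.* The expander has diameter $O(\log n)$, which gives the first claim.

Given $U$ with $|U|\le N/2$, let $U'$ be one of $U$ and its complement that contains at most half of the original nodes. By expansion, $U'$ contains $O(b(U))$ original nodes. A subdivided edge meeting $U'$ either contains a cut link or has both ends in $U'$. Thus $|U|\le|U'|=O(n\,b(U))$, and $1/\phi=O(n)$. Corollary 2 now gives $T^\star=\tilde O(n^{3/2})$.

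For the lower bound, assign the new nodes of each edge to one of its ends. This yields $n$ parts, each with $b(U)=3$ and at most $3n+1$ nodes. Hence $\kappa\le9n$, and (6) gives $T^\star=\Omega(N/\sqrt n)=\Omega(n^{3/2})$. ∎

**Remark 2.** Some logarithmic factor in Theorem 3 is necessary, even for bounded degree. Replace each edge of a complete binary tree with $n$ leaves by a path of $n$ links. Identify the leaves with distinct nodes of a cubic expander $X$ on $8n^2$ nodes.

A set $U$ with $|U|\le N/2$ contains at most $5/8$ of $X$. So $|U\cap X|=O(b(U))$, and $\kappa=\Omega(N)$. If $U$ contains $a$ non-leaf nodes of the original tree, at least $a$ of their children are not among them. Each such child is reached through a cut link or lies in $U\cap X$, so $a=O(b(U))$. As in Corollary 4, $1/\phi=O(n)$. Thus $\tau=O(\sqrt N)$, whereas $T^\star$ is at least the diameter, which is $\Omega(\sqrt N\log N)$.

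## VI. Conclusions

We determined the number of local exchanges needed to implement arbitrary linear transformations. On every connected graph, a random two-sided GF designed by linear algebra is optimal within a factor of two. On graphs of bounded or polylogarithmic degree, counting coefficients across partitions is the only obstruction, up to polylogarithmic factors. On those graphs, the same threshold governs the approximation of random transformations in the worst-case error.

Several questions remain open. The formula (1) is guaranteed only within a factor $O(\Delta\log^5N)$, so for large degrees the sharp description is the algebraic one of Theorem 1. Our designs use memory and time-varying coefficients, and we have not shown that a single fixed shift achieves the same order. The numerical conditioning of random two-sided GFs was not studied. Finally, the lower bounds hold for almost every transformation, but particular operators such as consensus can be much cheaper.
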